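# Learning a Group Model Without Communication: Leaderless Consensus of Euler-Lagrange Systems over Jointly Connected Directed Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that networked Euler-Lagrange systems can agree on a model and a trajectory, neither known in advance, without exchanging any message. Each agent starts from a private motion. Apart from its own state, it measures only one sum of relative positions, with unknown weights. The directed graph may be disconnected at every instant, and the clocks of the agents are not synchronized. The private motions may come from any closed, shift-invariant family of analytic motions that are determined by finitely many derivatives and separate subexponentially. This covers linear models with unknown imaginary spectrum as well as nonlinear oscillators with unknown parameters. Given the family and bounds on the network, we construct finite-dimensional controllers under which all agents converge globally and exponentially to one motion of the family, despite unknown plant dynamics and bounded disturbances. The gain from measurement noise to disagreement is finite. The main step is to show that every such family is generated by a vector field whose one-sided Lipschitz constant is arbitrarily small.

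## I. Introduction

Teams of manipulators, vessels and spacecraft are commonly modeled as networks of Euler-Lagrange (EL) systems, and many of their tasks call for agreement on a motion rather than on a position. By the internal model principle, agents that agree on a motion must all contain a model of it [2]. Usually this model is supplied by a leader or installed in every controller beforehand [2], [3].

Baldi and Frasca [4] showed that harmonic oscillators on an undirected graph can instead produce a *group model* themselves. More general linear models are treated in [5]–[7], with switching directed graphs allowed in [6]. Wang, Zhang, Baldi and Zhong [1] obtained group model learning for uncertain EL agents with harmonic disturbances on a fixed directed graph. In [1] and [6], neighbors transmit their system matrices and observer states to each other. Agreement on the model is then a consensus problem for numbers sent over a channel.

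Much less is known when the model has to be inferred from motion. Shim, Lee and Anderson [8] align the parameters of heterogeneous agents without transmitting them, using strong coupling and persistent excitation. Wang and Meng [9] estimate the unknown frequencies of a leader by exchanging observer outputs over a fixed graph that is undirected among the followers. Chen [10] recovers oscillator states from frequency-modulated signals, with one observer per neighbor and a fixed graph. For jointly connected networks, there are results for a given linear model [11], and for nonlinear agents with full-state coupling whose Lipschitz constant is small relative to the connectivity [12].

To our knowledge, no earlier result lets agents agree on an unknown model over a jointly connected directed graph without communication, even for one sinusoid of unknown frequency. Yet this is the setting in which a group model is indispensable, since the agents must stay together while they cannot sense one another. There are two obstacles. A mixture of sinusoids of different frequencies is not a sinusoid, so averaging leaves the set of admissible motions. Moreover, high gain cannot dominate this nonlinearity while the graph is disconnected.

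This paper solves the problem. Its contributions are the following.

1. Group model learning is achieved globally and exponentially from summed relative positions alone, on jointly connected directed graphs and without synchronized clocks (Theorem 1). No excitation condition is needed.
2. The group model may be nonlinear. The limit belongs to the prescribed family, so bounds on its amplitude and frequency can be imposed in advance.
3. Every admissible family has a realization with arbitrarily small one-sided Lipschitz constant (Lemma 3). Weak connectivity is therefore compensated by the dimension of the internal model instead of by coupling strength.
4. As a special case, followers track an uncertain, possibly nonlinear leader that transmits nothing (Corollary 1).

Several ingredients have precedents. Uncertain exosystems are embedded in nonlinear internal models in [13], [14]. Motion serves as a signal in [15], and unsynchronized users share a channel through periodic schedules in [16]. We also use Kirszbraun's theorem [17] and the classical method of analytic continuation by conformal mapping.

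Section II states the problem. Section III constructs the internal model and the distributed observer. Section IV contains the main result, Section V gives two examples, and Section VI concludes.

**Notation.** $|\cdot|$ is the maximum norm and $\|\cdot\|_2$ is the Euclidean norm. The *jet* of a smooth function $y:\mathbb R\to\mathbb R^n$ is $j_ry(t)=\mathrm{col}(y(t),\dot y(t),\dots,y^{(r-1)}(t))\in\mathbb R^{nr}$.

## II. Problem Formulation

Consider $N$ agents

$$\mathcal M_i(q_i)\ddot q_i+\mathcal C_i(q_i,\dot q_i)\dot q_i+G_i(q_i)=\tau_i+d_i(t),\qquad q_i\in\mathbb R^n. \tag{1}$$

The functions $\mathcal M_i,\mathcal C_i,G_i$ are smooth and unknown. The disturbance $d_i$ is measurable and bounded, with an unknown bound. We assume the usual properties:

1. $\mathcal M_i$ is symmetric, $k_mI\le\mathcal M_i\le k_MI$, $\|\mathcal C_i\|_2\le k_c\|\dot q_i\|_2$ and $\|G_i\|_2\le k_g$, for unknown positive constants.
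2. $\dot{\mathcal M}_i-2\mathcal C_i$ is skew symmetric.

Agent $i$ knows its index $i$ and measures $q_i$, $\dot q_i$ and

$$z_i(t)=\sum\nolimits_j a_{ij}(t)\big(q_j(t)-q_i(t)\big)+w_i(t), \tag{2}$$

where $a_{ij}\ge0$ and $w_i$ is bounded noise. It does not know the weights, its neighbors or the switching instants. The clocks of the agents run at the same rate but have arbitrary offsets.

**Assumption 1.** There are known positive constants $\bar N,\bar a,\underline a,T,\tau_D$ such that:

(a) $2\le N\le\bar N$ and $\sum_ja_{ij}(t)\le\bar a$;

(b) the weights are piecewise constant, with switching instants at least $\tau_D$ apart;

(c) there is an unknown vertex $i_*$ from which, for every $t\ge0$, all vertices can be reached along edges $(j,i)$ with $\int_t^{t+T}a_{ij}\ge\underline a$.

Condition (c) is the standard uniform connectivity condition [18]. For a fixed graph it says that there is a spanning tree. Let $\mathcal L_*(t)$ be the Laplacian with row $i_*$ set to zero, and let $\Phi(t,s)$ be the transition matrix of $\dot v=-\mathcal L_*(t)v$. This matrix is stochastic. We need the following standard estimate.

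**Lemma 1.** There are $c,\lambda>0$, depending only on the constants in Assumption 1, such that

$$|\Phi(t,s)v|\le ce^{-\lambda(t-s)}|v|\qquad\text{if } v_{i_*}=0,\ t\ge s\ge0. \tag{3}$$

*Proof.* The matrix $\bar aI-\mathcal L_*$ is nonnegative, so the Peano-Baker series gives, entrywise,
$$\Phi(t+T,t)\ge e^{-\bar aT}\Big(I+\int_t^{t+T}(\bar aI-\mathcal L_*)\Big).$$
Hence the diagonal entries, and the entries of the edges in (c) that do not end at $i_*$, are at least $\beta=e^{-\bar aT}\min\{1,\underline a\}$. Each interval of length $T$ enlarges the set of vertices reached from $i_*$, until all are reached. Thus column $i_*$ of $\Phi(t+(\bar N-1)T,t)$ has all entries at least $\beta^{\bar N-1}$. Since $v_{i_*}=0$ is preserved, $|v|$ shrinks by the factor $1-\beta^{\bar N-1}$ over each such interval. ∎

The agents share a family $\mathcal Y$ of admissible motions $y:\mathbb R\to\mathbb R^n$, with at least two members. It plays the role of the set of all system matrices in [1].

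**Assumption 2.** There are an integer $r_0\ge1$ and $b>0$ such that:

(a) $y(\cdot+s)\in\mathcal Y$ for all $y\in\mathcal Y$ and $s\in\mathbb R$;

(b) every $y\in\mathcal Y$ extends holomorphically to the strip $\mathcal S=\{|\mathrm{Im}\,t|<b\}$, and for each $\varepsilon>0$ there is $C_\varepsilon$ such that every difference $g$ of two members satisfies

$$|g(t)|\le C_\varepsilon e^{\varepsilon|\mathrm{Re}\,t|}\,|j_{r_0}g(0)|,\qquad t\in\mathcal S; \tag{4}$$

(c) the set $\{j_{r_0}y(0):y\in\mathcal Y\}$ is closed.

By (a) and Cauchy's estimates, for all $r$ and $\varepsilon>0$ these differences also satisfy

$$|j_rg(t)|\le C_{r,\varepsilon}e^{\varepsilon|t-s|}\,|j_{r_0}g(s)|,\qquad s,t\in\mathbb R. \tag{5}$$

**Lemma 2.** Assumption 2 holds for the following families, and for their subfamilies that satisfy (a) and (c).

1. The family $\mathcal Y_{m,\Omega}$ of all $y$ such that $P(d/dt)y=0$ for some real monic polynomial $P$ of degree $m$ with all roots in $\mathrm i[-\Omega,\Omega]$.
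2. The outputs $y(t,\sigma)=f_0(\varphi_t\sigma)$, $\sigma\in W$, where $\varphi_t$ is the flow of $\dot\sigma=f(\sigma)$, the set $W$ is compact and invariant, and $f,f_0$ are analytic near $W$. Here we require that $\sigma\in W$ is a Lipschitz function of $j_{r_0}y(0,\sigma)$, and that the Lipschitz constant of $\varphi_t|_W$ grows subexponentially in $|t|$.

*Proof.* In case 1, take $r_0=2m$. Each component of a difference solves an equation of order $2m$, whose companion matrix $A$ has imaginary spectrum and a norm bounded in terms of $m$ and $\Omega$. Write the Schur form of $A$ as a diagonal plus a strictly triangular matrix. The perturbation series for the exponential then terminates, giving $\|e^{At}\|_2\le C(1+|t|)^{2m-1}$ for real $t$. On $\mathcal S$ the bound gains the factor $e^{b\|A\|_2}$. This proves (b), and (c) follows from compactness of the set of polynomials.

In case 2, for small $b$ the map $(u,\sigma)\mapsto f_0(\varphi_u\sigma)$ is holomorphic near $\{|u|\le b\}\times W$, and hence Lipschitz on that set. Now (b) follows from $y(s+u,\sigma)=f_0(\varphi_u\varphi_s\sigma)$ for real $s$, and (c) follows from compactness of $W$. Property (a) is clear in both cases. ∎

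The family $\mathcal Y_{n,\Omega}$ contains every solution of every model $\dot\eta=S\eta$, $S\in\mathbb R^{n\times n}$, with spectrum in $\mathrm i[-\Omega,\Omega]$. Ramps, coinciding frequencies and vanishing amplitudes are allowed. In case 2, unknown parameters are included as constant components of $\sigma$.

**Problem 1.** Each agent has a private motion $y_i^0\in\mathcal Y$. Find controllers that use only $q_i$, $\dot q_i$, $z_i$ and $y_i^0$ such that, for all initial conditions and all networks satisfying Assumption 1:

(i) an agent with $z_i\equiv0$ satisfies $q_i-y_i^0\to0$;

(ii) without noise, there is $y^*\in\mathcal Y$ such that $q_i-y^*\to0$ and $\dot q_i-\dot y^*\to0$ for all $i$.

**Remark 1.** Requirement (i) excludes the trivial solution in which everyone tracks a preprogrammed motion. It also means that an agent which senses nothing can be understood only through its natural motion.

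## III. Internal Model and Distributed Observer

We first construct a vector field that generates all of $\mathcal Y$ and under which trajectories separate very slowly. We then couple copies of it through the measurements (2).

### A. Design of an internal model

Kirszbraun's theorem [17] states that a Lipschitz map from a subset of a Euclidean space into a Euclidean space extends to the whole space with the same Lipschitz constant.

**Lemma 3.** Under Assumption 2, for every $\varepsilon>0$ there are $r\ge\max\{r_0,3\}$, an inner product $\langle\cdot,\cdot\rangle$ on $\mathbb R^{nr}$ with norm $\|\cdot\|$, and a globally Lipschitz map $F:\mathbb R^{nr}\to\mathbb R^{nr}$ such that

$$\tfrac{d}{dt}j_ry=F(j_ry)\qquad\text{for all } y\in\mathcal Y, \tag{6}$$

$$\langle x-x',F(x)-F(x')\rangle\le\varepsilon\|x-x'\|^2\qquad\text{for all } x,x'\in\mathbb R^{nr}. \tag{7}$$

*Proof.* Put $a=\varepsilon/4$ and $\mathcal H=L^2([0,\infty),e^{-2at}dt;\mathbb R^n)$. Let $\mathcal K$ be the closure, under locally uniform convergence on $\mathcal S$, of the functions $g/|j_{r_0}g(0)|$, where $g$ is a nonzero difference of members of $\mathcal Y$. By (4) and Montel's theorem, $\mathcal K$ is compact. Each $g\in\mathcal K$ has $|j_{r_0}g(0)|=1$, so it does not vanish identically on $[0,\infty)$. By (5),
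$$|g(t)|+|\dot g(t)|\le Ce^{at/2},\qquad t\ge0,\ g\in\mathcal K.$$
Dominated convergence shows that $\|g\|_{\mathcal H}$ is continuous on $\mathcal K$. Hence there are $m_0,m_1>0$ with $\|g\|_{\mathcal H}\ge m_0$ and $\|g\|_{\mathcal H}+\|\dot g\|_{\mathcal H}\le m_1$ on $\mathcal K$. Integration by parts gives
$$\langle g,\dot g\rangle_{\mathcal H}=a\|g\|_{\mathcal H}^2-\tfrac12\|g(0)\|_2^2\le a\|g\|_{\mathcal H}^2 .$$

Next we transfer this inequality to jets. The map $\zeta(t)=\tanh(\pi t/4b)$ takes $\mathcal S$ conformally onto the unit disc. Every holomorphic $g$ on $\mathcal S$ thus has an expansion $\sum_kg_k\zeta^k$, in which $(g_0,\dots,g_{r-1})$ is an invertible linear function of $j_rg(0)$. For $R>0$, define the linear map $Q:\mathbb R^{nr}\to\mathcal H$ by
$$Q\,j_rg(0)=\mathbf 1_{[0,R]}\sum\nolimits_{k<r}g_k\zeta^k .$$
It is injective, because the powers of $\zeta$ are linearly independent on $[0,R]$.

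The functions $g$ and $\dot g$, for $g\in\mathcal K$, are uniformly bounded on compact subsets of $\mathcal S$. By Cauchy's estimates, their expansions converge on $[0,R]$ uniformly in $t$ and $g$. Their tails beyond $R$ are uniformly small in $\mathcal H$ when $R$ is large. Choosing first $R$ and then $r$, we can therefore make
$$\sup_{g\in\mathcal K}\big(\|Qj_rg(0)-g\|_{\mathcal H}+\|Qj_r\dot g(0)-\dot g\|_{\mathcal H}\big)$$
as small as we wish. Set $\langle x,x'\rangle=\langle Qx,Qx'\rangle_{\mathcal H}$. If the supremum is small enough in terms of $a,m_0,m_1$, then with $m_2=4m_1/m_0$,

$$\langle j_rg(0),j_r\dot g(0)\rangle\le2a\|j_rg(0)\|^2,\qquad\|j_r\dot g(0)\|\le m_2\|j_rg(0)\| \tag{8}$$

on $\mathcal K$. By homogeneity, (8) holds for all differences of members of $\mathcal Y$.

On $\mathcal X=\{j_ry(0):y\in\mathcal Y\}$, define $F(j_ry(0))=j_r\dot y(0)$. This is well defined by (4), and shift invariance gives (6). Let $\theta=4a/m_2^2$. By (8), for $x,x'\in\mathcal X$,
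$$\|x-x'+\theta(F(x)-F(x'))\|^2\le(1+8a\theta)\|x-x'\|^2\le(1+4a\theta)^2\|x-x'\|^2 .$$
By Kirszbraun's theorem, $\mathrm{id}+\theta F$ extends to a map $\Psi$ on $\mathbb R^{nr}$ with Lipschitz constant $1+4a\theta$. Then $F=(\Psi-\mathrm{id})/\theta$ is globally Lipschitz, and (7) follows from the Cauchy-Schwarz inequality. ∎

**Remark 2.** The norm $\|\cdot\|$ approximates the discounted distance between the futures of two motions. In that distance the time shift is linear and expands slowly, however nonlinear the family is. Analyticity allows the distance to be computed approximately from finitely many present derivatives.

From now on we fix
$$\varepsilon=\lambda/(4\cdot3^{\bar N})$$
and the corresponding $r$, $F$ and $\|\cdot\|$. The set $\mathcal X$ is closed, since by (5) it is the graph of a Lipschitz map over the closed set in Assumption 2(c).

Write $x=\mathrm{col}(x^1,\dots,x^r)$ in blocks of size $n$, and define
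$$Ex=x^1,\qquad F_0(x)=\mathrm{col}(x^2,\dots,x^r,F^r(x)),$$
where $F^r$ is the last block of $F$. Then $F_0=F$ on $\mathcal X$, and every solution of $\dot x=F_0(x)$ is the jet of its first block $Ex$. Let $\ell>0$ be a common Lipschitz constant of $F$ and $F_0$.

### B. Design of a distributed observer

The observer has two parameters, a block length $B\ge1$ and a period $h$. We require that $B/h$ is an integer and that
$$h\le\min\{1/7,\ \tau_D,\ (\ln2)/(6\ell)\}.$$
Put $J=8\bar N+1$, $\delta=h/(J+2)$ and $\Theta=3^{\bar N}B$. Agent $i$ has *ticks* $t_{i,k}=o_i+kh$, $k\in\mathbb Z$, with an arbitrary offset $o_i$. It runs

$$\dot\xi_i=F(\xi_i)+u_i,\qquad\xi_i(0)=j_ry_i^0(0), \tag{9}$$

according to three rules.

*Reading.* At the tick $t_{i,k}$, the agent splits $[t_{i,k}-J\delta,t_{i,k}]$ into $J$ closed windows of length $\delta$. For the window starting at $s$, it forms the vector with blocks
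$$(r/\delta)^l\,\Delta^lz_i(s),\qquad l=0,\dots,r-1,$$
where $\Delta$ is the forward difference with step $\delta/r$. Let $v_{i,k}$ be the entrywise median of these $J$ vectors.

*Listening and holding.* The agent divides its time axis into blocks of length $3^{i-1}B$ that start at ticks. These are alternately listening and holding blocks. In a listening block, $u_i=v_{i,k}$ on $[t_{i,k},t_{i,k+1})$. At the start of a holding block, $\xi_i$ is *reset* to a nearest point of $\mathcal X$, and $u_i=0$ throughout the block. We take $\xi_i$ to be right continuous.

*Reference.* Let $x_{i,k}$ solve $\dot x=F_0(x)$ with $x_{i,k}(t_{i,k})=\xi_i(t_{i,k})$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. On $[t_{i,k},t_{i,k+1})$, set

$$\eta_i(t)=Ex_{i,k-1}(t)+\chi\Big(\frac{t-t_{i,k}}{\delta}\Big)E\big(x_{i,k}(t)-x_{i,k-1}(t)\big). \tag{10}$$

The reference $\eta_i$ is of class $C^r$. Outside the *blending intervals* $[t_{i,k},t_{i,k}+\delta]$, its jet is $x_{i,k}$. To start the observer, set $\xi_i=j_ry_i^0$ for $t<0$, and $v_{i,k}=0$ for $t_{i,k}<h$.

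We use the following quantities in the analysis. Let
$$\nu(t)=\max_i\big(|w_i(t)|+|q_i(t)-\eta_i(t)|\big)\quad(t\ge0),\qquad\nu(t)=0\quad(t<0).$$
For $y\in\mathcal Y$, let
$$\rho_i(t)=\|\xi_i(t)-j_ry(t)\|,\qquad D_y(t)=\sup_{t-6h\le s\le t}\max_i\rho_i(s).$$
Let $\vartheta_i(t)=1$ when agent $i$ listens and $\vartheta_i(t)=0$ when it holds. An *event* is a switching instant, a reset of any agent, or the time $0$. Let $\iota(t)=1$ if $[t-3h,t]$ contains an event, and $\iota(t)=0$ otherwise.

Constants denoted by $C,C_1,C_2,\dots$ depend only on $F$, the norm and the constants in Assumption 1. Constants denoted by $K$ may also depend on $\mathcal Y$, $B$, $h$ and the other design parameters. None depends on $y$, the network or the solution.

The next lemma shows that the readings reproduce full-state coupling, with an error proportional to the disagreement.

**Lemma 4.** For $t\ge0$,

$$u_i=\vartheta_i\sum\nolimits_ja_{ij}(\xi_j-\xi_i)+p_i, \tag{11}$$

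where, for every $y\in\mathcal Y$,

$$\|p_i(t)\|\le C\big(h+\iota(t)\big)D_y(t)+K\sup_{[t-6h,t]}\nu. \tag{12}$$

*Proof.* A holding agent has $p_i=0$. Before the first reading we have $t<2h$, so $\iota(t)=1$ and $u_i=0$, and (12) is immediate. Otherwise $u_i(t)=v_{i,k}$, where $t\in[t_{i,k},t_{i,k+1})$. Let $I\subset[t-2h,t]$ be the union of the $J$ windows. Write $x_j=x_{j,l}$ on $[t_{j,l},t_{j,l+1})$, and put
$$Z(s)=\sum\nolimits_ja_{ij}(s)\big(x_j(s)-x_i(s)\big).$$

Call a window *clean* if it contains no switching instant and meets no blending interval of any agent. The length of $I$ is less than both $h-\delta$ and $\tau_D$. Hence $I$ meets at most one blending interval of each agent and contains at most one switching instant. A blending interval meets at most three windows, and a switching instant at most two. So at most $3N+2\le4\bar N<J/2$ windows are not clean.

On a clean window, $|z_i-EZ|\le(1+2\bar a)\nu$ and $Z$ is the jet of $EZ$. Apply the mean value theorem for divided differences. It shows that each entry of the vector of that window equals the same entry of $Z$ at some instant of the window, up to an error $K\sup_I\nu$. Each entry of the median lies between two entries from clean windows. Therefore, for every vector $Z^\circ$,

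$$\|u_i(t)-Z^\circ\|\le C\sup_{s\in I}\|Z(s)-Z^\circ\|+K\sup_I\nu. \tag{13}$$

Since $j_ry$ also solves $\dot x=F_0(x)$, Gronwall's inequality gives, for $t_{j,l}\le s\le t_{j,l}+2h$,

$$\big\|(x_{j,l}-j_ry)(s)-(\xi_j-j_ry)(t_{j,l})\big\|\le Ch\,\rho_j(t_{j,l}). \tag{14}$$

The term $j_ry$ cancels in the differences that make up $Z$. Thus (13) with $Z^\circ=0$ yields

$$\|u_i(t)\|\le C\sup_{[t-3h,t]}\max_j\rho_j+K\sup_{[t-2h,t]}\nu. \tag{15}$$

This bound also holds whenever $u_i(t)=0$, so it is valid for all agents and times. It implies (12) when $\iota(t)=1$.

Now let $\iota(t)=0$. On $[t-3h,t]$ the weights are constant and no reset occurs. By (6), (9) and (15), the derivative of $\xi_j-j_ry$ on this interval is bounded by $CD_y(t)+K\sup_{[t-6h,t]}\nu$. Together with (14), this gives, for $s\in I$,
$$\big\|(x_j-j_ry)(s)-(\xi_j-j_ry)(t)\big\|\le ChD_y(t)+K\sup_{[t-6h,t]}\nu .$$
Taking $Z^\circ=\sum_ja_{ij}(t)(\xi_j(t)-\xi_i(t))$ in (13) proves (12). ∎

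We can now show that the distance to a common admissible motion is halved in every interval of length $\Theta$.

**Lemma 5.** The parameters $B$ and $h$ can be chosen so that the following holds. Let $t_0\ge0$, $y\in\mathcal Y$ and $\bar\nu=\sup_{[t_0-6h,t_0+\Theta]}\nu$. Then

$$D_y(t)\le K\big(D_y(t_0)+\bar\nu\big),\qquad t_0\le t\le t_0+\Theta, \tag{16}$$

and there is $\tilde y\in\mathcal Y$ such that

$$D_{\tilde y}(t_0+\Theta)\le\tfrac12D_y(t_0)+K\bar\nu. \tag{17}$$

*Proof.* **Step 1: slow growth.** Between resets, (6), (7), (11) and the Cauchy-Schwarz inequality give, almost everywhere,

$$\dot\rho_i\le\varepsilon\rho_i+\vartheta_i\sum\nolimits_ja_{ij}(\rho_j-\rho_i)+\|p_i\|. \tag{18}$$

A reset moves $\xi_i$ by at most $\rho_i$, because $j_ry(t)\in\mathcal X$. Hence it at most doubles $\rho_i$.

The interval $[t_0-3h,t_0+\Theta]$ has length at most $2\Theta$. It therefore contains at most
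$$\sum\nolimits_{i\le N}\big(3^{\bar N-i+1}+1\big)\le3^{\bar N+1}$$
resets, a number independent of $B$ and $h$. With the constant $C$ of (12),
$$C\int_{t_0}^{t_0+\Theta}(h+\iota)\,dt\le\alpha:=Ch\big[\Theta+3\big(2\Theta/\tau_D+2+3^{\bar N+1}\big)\big].$$
For fixed $B$, we have $\alpha\to0$ as $h\to0$. Assume that $\alpha\le1$.

Let $t_0\le s_0\le s_1\le t_0+\Theta$ and $M(t)=\sup_{[s_0,t]}D_y$. The coupling term in (18) is nonpositive for an agent with the largest $\rho_i$. Hence, between resets,
$$\dot M\le\big(\varepsilon+C(h+\iota)\big)M+K\bar\nu .$$
Each reset at most doubles $M$, so

$$D_y(s_1)\le C_1e^{\varepsilon(s_1-s_0)}D_y(s_0)+K\bar\nu. \tag{19}$$

This holds for every $y\in\mathcal Y$ and proves (16).

**Step 2: the root holds alone.** Any interval of length $3^iB$ contains a whole holding block and a whole listening block of agent $i$. Apply this fact for $i=N,N-1,\dots,1$ in turn, each time inside the block just selected. We obtain an interval $[t_1,t_1+B)\subset[t_0,t_0+\Theta]$ on which $i_*$ holds, all other agents listen, and no reset occurs after $t_1$.

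On this interval $\xi_{i_*}=j_r\tilde y$ for some $\tilde y\in\mathcal Y$. We have $\|j_r(\tilde y-y)(t_1)\|\le D_y(t_1)$ and $e^{6\ell h}\le2$. Gronwall's inequality backward in time then gives $D_{\tilde y}(t_1)\le3D_y(t_1)$.

Use (18) with $\tilde y$ in place of $y$, on $[t_1,t_2]$ with $t_2=t_1+B-h$. Now $\rho_{i_*}=0$, and the vector $\rho$ satisfies
$$\dot\rho\le(\varepsilon I-\mathcal L_*)\rho+\mathrm{col}(\|p_1\|,\dots,\|p_N\|).$$
Since $\Phi$ is stochastic, variation of constants, Lemma 1 and (12) give
$$|\rho(t)|\le e^{\varepsilon B}\Big(ce^{-\lambda(t-t_1)}D_{\tilde y}(t_1)+\alpha\sup_{[t_1,t_2]}D_{\tilde y}\Big)+K\bar\nu .$$
Bound the supremum by (19), and take $t\in[t_2-6h,t_2]$. Using $7h\le1\le B$, we obtain

$$D_{\tilde y}(t_2)\le C_2e^{2\varepsilon B}\big(e^{-\lambda B}+\alpha\big)D_y(t_1)+K\bar\nu. \tag{20}$$

**Step 3: choice of the parameters.** Combine (19) for $y$ on $[t_0,t_1]$, then (20), then (19) for $\tilde y$ on $[t_2,t_0+\Theta]$. Since $\varepsilon(\Theta+2B)\le2\varepsilon\Theta=\lambda B/2$,
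$$D_{\tilde y}(t_0+\Theta)\le C_3e^{\lambda B/2}\big(e^{-\lambda B}+\alpha\big)D_y(t_0)+K\bar\nu ,$$
where $C_3\ge1$ is independent of $B$ and $h$. Choose $B$ so that $C_3e^{-\lambda B/2}\le1/4$. Then choose $h$ so that $C_3e^{\lambda B/2}\alpha\le1/4$, which also ensures $\alpha\le1$. This proves (17). ∎

## IV. Main Results

It remains to make each plant follow its reference. We use a standard robust adaptive law, built from the sliding variable of [19] and a vanishing boundary layer as in [20]. For $\kappa>0$, define
$$e_i=q_i-\eta_i,\qquad\dot q_{ri}=\dot\eta_i-2\kappa e_i,\qquad s_i=\dot q_i-\dot q_{ri},$$
$$\psi_i=1+\|s_i\|_2+\|\ddot q_{ri}\|_2+\|\dot q_i\|_2\|\dot q_{ri}\|_2 .$$
All these signals are available to agent $i$. The control law is

$$\tau_i=-\frac{\hat k_i\psi_i^2s_i}{\psi_i\|s_i\|_2+\mu_i^{-3}},\qquad\dot{\hat k}_i=\frac{\mu_i^2\psi_i^2\|s_i\|_2^2}{\psi_i\|s_i\|_2+\mu_i^{-3}},\qquad\dot\mu_i=\kappa\mu_i, \tag{21}$$

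with arbitrary $\hat k_i(0)\ge0$ and $\mu_i(0)>0$.

**Theorem 1.** Let Assumptions 1 and 2 hold, and choose $B,h$ as in Lemma 5. Then the controller (9), (10), (21) solves Problem 1. All solutions exist on $[0,\infty)$. Moreover, there are $K,\gamma>0$, depending only on $\mathcal Y$, the design parameters and the constants in Assumption 1, such that the following hold.

1. If $z_i\equiv0$, then $\eta_i\equiv y_i^0$ and $q_i-y_i^0\to0$.

2. Without noise, there is $y^*\in\mathcal Y$ such that, for all $i$ and $t\ge0$,
$$|q_i-y^*|+|\dot q_i-\dot y^*|+\|\xi_i-j_ry^*\|\le KAe^{-\gamma t}, \tag{22}$$
where
$$A=\max_i\|\xi_i(0)-\xi_1(0)\|+\max_i\sup_{t\ge0}e^{\kappa t}\big(|e_i|+|\dot e_i|\big)<\infty .$$
The torques are bounded if $\dot y^*$ and $\ddot y^*$ are bounded.

3. With noise, for all $i,j$,
$$\limsup_{t\to\infty}\big(|q_i-q_j|+|\dot q_i-\dot q_j|\big)\le K\limsup_{t\to\infty}\max_l|w_l(t)| .$$

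*Proof.* We first treat tracking and drop the index $i$. From (1),
$$\mathcal M\dot s+\mathcal Cs=\tau+\varpi,\qquad\varpi=d-\mathcal M\ddot q_r-\mathcal C\dot q_r-G .$$
By Property 1, there is a constant $k>0$ such that $\|\varpi\|_2+\kappa k_M\|s\|_2\le k\psi$. Let
$$V=\tfrac12\mu^2s^T\mathcal Ms+\tfrac12(\hat k-k)^2,\qquad U=\frac{\psi^2\|s\|_2^2}{\psi\|s\|_2+\mu^{-3}} .$$
Property 2 and (21) give
$$\dot V\le\mu^2\big(k\psi\|s\|_2-\hat kU\big)+(\hat k-k)\mu^2U=k\mu^2\big(\psi\|s\|_2-U\big)\le k\mu^{-1}.$$
Since $\mu^{-1}$ is integrable, $V$ is bounded, whatever the reference is. Thus $\hat k$ is bounded and $s=O(e^{-\kappa t})$. From $\dot e=-2\kappa e+s$, we get

$$|e_i|+|\dot e_i|=O(e^{-\kappa t}). \tag{23}$$

Between consecutive ticks of the network, the references are determined by earlier data and are finite, because $F$ and $F_0$ are globally Lipschitz. The bound on $V$ excludes finite escape. Hence the solution exists for all $t\ge0$.

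If $z_i\equiv0$, then $u_i\equiv0$ and $\xi_i=j_ry_i^0$ stays in $\mathcal X$. The resets have no effect, and every $x_{i,k}$ equals $j_ry_i^0$. With (23), this proves statement 1.

Next, (10), (14) and $r\ge3$ imply

$$|j_3\eta_i(t)-j_3y(t)|\le KD_y(t),\qquad y\in\mathcal Y. \tag{24}$$

Put $y_0=y_1^0$. Since $e^{6\ell h}\le2$, we have $D_{y_0}(0)\le2\max_i\|\xi_i(0)-\xi_1(0)\|$. Applying Lemma 5 repeatedly gives $y_1,y_2,\ldots\in\mathcal Y$ with

$$D_{y_{m+1}}((m+1)\Theta)\le\tfrac12D_{y_m}(m\Theta)+K\bar\nu_m,\qquad\bar\nu_m=\sup_{[m\Theta-6h,(m+1)\Theta]}\nu. \tag{25}$$

Therefore $\limsup_mD_{y_m}(m\Theta)\le2K\limsup_t\nu(t)$. Statement 3 follows from (16), (23) and (24).

Now suppose that there is no noise, so that $\nu(t)\le Ae^{-\kappa t}$. Fix $0<\gamma<\min\{\kappa,(\ln2)/\Theta\}$. By (25) and (16),
$$D_{y_m}(t)\le KAe^{-\gamma m\Theta},\qquad m\Theta\le t\le(m+1)\Theta .$$
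At time $(l+1)\Theta$, the jets of $y_l$ and $y_{l+1}$ are thus both within $KAe^{-\gamma l\Theta}$ of $\xi_1$. By (5) with exponent $\gamma/2$,
$$\|j_r(y_{l+1}-y_l)(t)\|\le KAe^{-\gamma l\Theta}e^{\gamma|t-(l+1)\Theta|/2},\qquad t\in\mathbb R .$$

The right side is summable in $l$. Since $\mathcal X$ is closed, $j_ry_l(0)\to j_ry^*(0)$ for some $y^*\in\mathcal Y$. By (5), $j_ry_l(t)\to j_ry^*(t)$ for every $t$. For $m\Theta-6h\le t\le(m+1)\Theta$, summation over $l\ge m$ gives
$$\|j_r(y^*-y_m)(t)\|\le KAe^{-\gamma m\Theta}.$$
Hence $D_{y^*}(t)\le KAe^{-\gamma t}$, and (22) follows from (24) and the definition of $A$.

Finally, if $\dot y^*$ and $\ddot y^*$ are bounded, then $\psi_i$ is bounded by (23) and (24). So is the torque, because $\|\tau_i\|_2\le\hat k_i\psi_i$. ∎

**Remark 3.** The jet $j_ry^*(t)$ determines the whole motion $y^*$, so (22) says that every agent learns the group model. At $t=0$, it also shows that $y^*$ starts close to the private motions when these are close to each other and the tracking errors are small. The limit is thus selected by the agents, and every member of $\mathcal Y$ can occur.

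**Corollary 1.** Under Assumptions 1 and 2, let vertex $i_*$ have no incoming edges and be an uncontrolled leader with position $y^0\in\mathcal Y$ unknown to the followers. Then statements 2 and 3 hold, with $y^*=y^0$ in statement 2. The same is true if the followers always listen, in which case they need no indices.

*Proof.* Regard the leader as an agent with $z_{i_*}\equiv0$, $e_{i_*}\equiv0$ and $\xi_{i_*}=j_ry^0$. By (22), $j_r(y^0-y^*)$ decays exponentially, so (5) forces $y^*=y^0$. If the followers always listen, there are no resets, and Step 2 of Lemma 5 applies on every interval of length $B$ with $\tilde y=y^0$. The rest of the proof is unchanged. ∎

**Remark 4.** Two of the hypotheses cannot simply be dropped, whatever protocol is used. Consider agents that follow their private motions exactly for as long as $z_i$ vanishes.

*Assumption 1(b).* Let $n=1$ and $y_i^0=\sin(t+2\pi i/3)$ for $i=1,2,3$. At each instant, order the positions as $q_{\rm lo}\le q_{\rm mid}\le q_{\rm hi}$. Let only the middle agent have neighbors, with weight $q_{\rm mid}-q_{\rm lo}$ on the highest agent and $q_{\rm hi}-q_{\rm mid}$ on the lowest. The weights are bounded and periodic, and every edge has a positive integral over a period. Nevertheless all $z_i$ vanish, so consensus fails.

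*Analyticity.* Take two distinct $C^\infty$ motions with the same period that coincide on an interval. If two agents following them are linked only during the repetitions of that interval, their measurements again vanish.

## V. Examples

**Example 1.** Take the five two-link arms of [1], now with arbitrary bounded disturbances. Activate the six edges of the graph in [1] cyclically, one at a time, each for one second and with unit weight. The graph is disconnected at every instant. Assumption 1 holds with $\bar N=5$, $\bar a=\underline a=\tau_D=1$, $T=6$ and $i_*=1$.

Let $\mathcal Y$ consist of the motions
$$y(t)=\bar y+\mathrm{Re}\big(\hat ye^{\mathrm i\omega t}\big),\qquad\|\bar y\|_2\le1,\quad1\le\|\hat y\|_2\le2,\quad1\le\omega\le10,$$
with $\bar y\in\mathbb R^2$ and $\hat y\in\mathbb C^2$. This is a shift-invariant subfamily of $\mathcal Y_{3,10}$ with a compact set of jets. Whatever their private frequencies are, the arms converge with bounded torques to a single motion of this form. In particular, the common oscillation neither dies out nor grows.

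Every member of $\mathcal Y$ satisfies
$$\omega^2=-\frac{\dot y^Ty^{(3)}+\ddot y^Ty^{(4)}}{\|\dot y\|_2^2+\|\ddot y\|_2^2},$$
and the denominator is at least $1$. Evaluating this expression on the blocks of $\xi_i$ gives each arm an exponentially convergent estimate of the group frequency.

**Example 2.** Let $n=1$, and let $\mathcal Y$ consist of the motions on the limit cycles of
$$\ddot y=\beta_1(1-y^2)\dot y-\beta_2y ,$$
where $(\beta_1,\beta_2)$ ranges over a compact rectangle in $(0,\infty)^2$. We check case 2 of Lemma 2 with $\sigma=(y,\dot y,\beta_1,\beta_2)$.

The van der Pol cycle is unique and hyperbolic, so it depends smoothly on the parameters. Hence $W$ is a smoothly embedded product of a circle and the rectangle. In these coordinates the flow is a rotation whose speed depends smoothly on the parameters, and its Lipschitz constant grows at most linearly in $|t|$.

On each cycle, the analytic functions $(1-y^2)\dot y$ and $y$ are linearly independent, as one sees at a zero of $y$. By compactness, their jets of some fixed order are independent at every point of $W$. Least squares then expresses $(\beta_1,\beta_2)$ as a Lipschitz function of a finite jet of $y$.

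Theorem 1 therefore applies. Agents that start on different van der Pol cycles agree on the parameters and the phase of one cycle, using relative positions only.

## VI. Conclusion

Communication is not needed for group model learning. Uncertain EL agents that sense only a sum of relative positions can agree, globally and exponentially, on one motion from a linear or nonlinear family, even when the directed graph is only jointly connected and the clocks are not synchronized.

The result establishes solvability, and no simulation is reported. We have not estimated the order $r$ or the noise gain, and the construction makes both very large in general. The controller also requires bounds on the network and, in the leaderless case, distinct indices. Whether these requirements can be removed, and how small the internal model can be, remain open.
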